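\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Loc}{\mathrm{Loc}}\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Diff}{\mathrm{Diff}}\newcommand{\Map}{\mathrm{Map}}\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\curv}{\operatorname{curv}}\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Arf}{\operatorname{Arf}}\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}\newcommand{\cG}{\mathcal G}
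\newcommand{\cT}{\mathcal T}\newcommand{\cQ}{\mathcal Q}

\title{Integration, duality and self-dual fields\\ in twisted differential cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results and plan of the paper}

A self-dual gauge field requires three structures on a differential cohomology theory: integration, Pontryagin duality, and a quadratic refinement of the duality pairing. The purpose of this paper is to develop them for twisted generalized differential cohomology of orbifolds. We then use them to compute the global anomaly of Ramond--Ramond fields in the presence of a $B$-field.

Twisted differential cohomology of manifolds was constructed by Bunke and Nikolaus \cite{BN}. They name integration without orientations as a main motivation and postpone it. They also point out that the programme of Distler, Freed and Moore \cite{DFM} needs orbifolds and equivariant twists, which their theory does not cover.

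\medskip
The first part settles these two points. Sections \ref{s2} and \ref{s3} define the theory on orbifolds, with arbitrary genuine equivariant spectra as coefficients. In Section \ref{s4} we construct integration along \emph{every} proper submersion of orbifolds, orientable or not and representable or not. It is characterized by a universal property (Theorem \ref{int}). In Section \ref{s5} we prove Pontryagin duality on every compact orbifold (Theorem \ref{dual}).

The second part is about self-dual fields. In Section \ref{s6} we find the complete obstruction to a quadratic refinement in families (Theorem \ref{quad}). It vanishes for all $KO$-linear pairings of finite type over a compact base. Sections \ref{s7} and \ref{s8} compute the Gauss sum of twisted $K$-theory on a spin $11$-manifold. In Section \ref{s9} we deduce the cancellation of the type IIB anomaly. Two facts from equivariant homotopy theory are proved in the appendix.

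\medskip
Untwisted integration along oriented families of manifolds is due to Hopkins and Singer \cite{HS}; see also \cite{B,Y}. Twisted integration is treated topologically in \cite{ABG,MS}, and for differential $K$-theory in \cite{CMW}. For duality on manifolds see \cite{HLZ} and \cite[Appendix B]{FMS}. Untwisted differential $K$-theory of orbifolds is developed in \cite{BS}, and a Borel-type theory for stacks in \cite{G}. Genuine local systems and their duality are studied in \cite{Cn,KP,P}. Quadratic refinements for ordinary cohomology are the main subject of \cite{HS}. The idea of describing them by the Tate diagonal is borrowed from hermitian $K$-theory \cite{Nine}.

\subsection{The case of twisted $K$-theory}

Let $Y$ be a closed Riemannian spin manifold of dimension $11$, and let $\tau$ be a gerbe with connection and curvature $H$. The group $\hat K^\tau(Y)$ carries a quadratic function $q$ with values in $\R/\Z$, the $KO$-theory integral of $x\bar x$. This formula goes back to Witten \cite{W2} and Freed--Hopkins \cite{FH}. On flat classes $q$ descends to the torsion subgroup $T$ of $K^\tau(Y)$, and one defines $\Arf(q)\in\R/\Z$ by
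\[ e^{2\pi i\Arf(q)}=|T|^{-1/2}\sum_{x\in T}e^{2\pi i q(x)} .\]
Already the order of $T$ depends on $\tau$. In Section \ref{s8} we attach to the twisted de Rham complex an integer $\rho(Y,H)$, the signature of a quadratic form on harmonic forms of odd degree. It vanishes for $H=0$. Theorem \ref{gauss} states that
\[ \Arf(q)+\tfrac18\rho(Y,H)\equiv\tfrac18\sign(W)\pmod\Z \]
for every spin manifold $W$ with boundary $Y$. \emph{The gerbe is not required to extend to $W$.} In general it extends to no such $W$.

Let $\eta_t$ be the eta invariant of the Chern--Simons action of $d+tH$ on odd forms. Let $\xi$ be the reduced eta invariant of the Dirac operator twisted by $T_{\mathbb C}Y-3$. Corollary \ref{IIB} states that
\[ \lim_{t\to0^+}\Big(\Arf(q)+\tfrac18\eta_t-\xi\Big)=0\quad\text{in }\R/\Z ,\]
and that the dependence on $t$ is by the integral of a local density. The bracket is the usual eleven-dimensional formula \cite{M1,HTY,DDHM} for the gravitational anomaly of type IIB supergravity, with twisted $K$-theory in place of ordinary cohomology.

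Witten \cite{W1} checked the cancellation for spacetimes without cohomology in degree five. Monnier \cite{M1} removed this condition in the model based on ordinary cohomology. The case of twisted differential $K$-theory, which is the one string theory requires, is posed as a problem in \cite[Section 5.2]{M2}. For the $K$-theoretic quadratic function in anomaly computations see \cite{HTY,HTZ}.

Our results have the following limits. We take the eleven-dimensional formula as the definition of the anomaly and do not construct a partition function. For orientifolds we prove that quadratic refinements exist, but we do not single out the one proposed in \cite{DFM}.

\part{Twisted differential cohomology of orbifolds}

\section{Genuine coefficient systems}\label{s2}

An orbifold is a separated, second countable, smooth Deligne--Mumford stack of bounded dimension. It need not be effective. A map is \emph{representable} if it is injective on isotropy groups. A \emph{chart} is an open suborbifold isomorphic to $[V/G]$ for a representation $V$ of a finite group $G$. Small convex balls for a Riemannian metric provide \emph{good covers}: locally finite covers whose finite intersections are finite disjoint unions of charts.

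Let $\Glo$ be the $(2,1)$-category of the groupoids $BG$ with $G$ finite. An orbifold $X$ defines a presheaf $\Pi X$ on $\Glo$, which sends $BG$ to the homotopy type of the orbifold of maps $BG\to X$. A presheaf $F$ on $\Glo$ with values in a complete $\infty$-category extends to orbifolds by
\[ F(X):=\lim_{BG\to\Pi X}F(BG) .\]
The extension is homotopy invariant and satisfies descent for open covers. Every homotopy invariant sheaf arises in this way. Indeed, restriction along maps $BG\times\Delta^n\to X$ gives a comparison map. It is an equivalence on charts, and therefore always, by descent for a good cover. See \cite{CCL} for the general theory.

Let $\Sp^G$ be the symmetric monoidal $\infty$-category of genuine $G$-spectra. Restriction and inflation make it a presheaf on $\Glo$, see \cite{LNP}.

\begin{ddd}
The $\infty$-category of coefficient systems on $X$ is $\Loc(X):=\lim_{BG\to\Pi X}\Sp^G$. For $E\in\Loc(X)$ we let $E(X)$ be the mapping spectrum $\map(1,E)$.
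\end{ddd}

On a manifold these are the locally constant sheaves of spectra. In general $E$ has a stalk $E_x\in\Sp^G$ at a point $x$ with isotropy group $G$. A commutative global ring spectrum $R$, such as $KU$ or $KO$ \cite{S,LNP}, gives a commutative algebra $R_X$ with stalks $R_G$. An \emph{$R$-twist} is an invertible $R_X$-module.

The real approximation of a coefficient system lives on a different orbifold $\Lambda X$. Its points are the pairs $(x,H)$, where $H$ is a subgroup of the isotropy group of $x$. It is given locally by
\[ \Lambda[U/G]=\coprod_{(H)}[U^H/W_GH],\qquad W_GH=N_GH/H .\]
A map $f$ induces the map $\Lambda f(x,H)=(f(x),f(H))$. In charts one checks that $\Lambda$ preserves open covers, products with manifolds, proper submersions, and pull-backs of submersions along representable maps.

For an orbifold $Z$ let $D_{lc}(Z)$ be the derived $\infty$-category of complexes of sheaves of real vector spaces with locally constant cohomology.

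\begin{prop}\label{Phi}
Geometric fixed points define a symmetric monoidal, colimit preserving functor $\Phi:\Loc(X)\to D_{lc}(\Lambda X)$, natural in $X$. It identifies the $H\R$-modules in $\Loc(X)$ with $D_{lc}(\Lambda X)$.
\end{prop}
\begin{proof}
Both sides are homotopy invariant sheaves, so we can work on $\Glo$. By \cite[Appendix A]{GM}, the geometric fixed point functors $\Phi^H$ identify $H\R$-modules in $\Sp^G$ with the derived category of the semisimple tensor category $\prod_{(H)}\mathrm{Mod}_{\R[W_GH]}$. Pull-back along a homomorphism $\varphi$ preserves these semisimple categories. The isomorphisms $\Phi^H\varphi^*\cong\Phi^{\varphi(H)}$ therefore provide all the required coherence.
\end{proof}

\section{Differential coefficient systems and twists}\label{s3}

A \emph{de Rham module} on an orbifold is a sheaf of $DG$-modules over the de Rham complex $\Omega$ which is locally isomorphic to $\Omega\otimes_\R V$ for a complex of vector spaces $V$. Sheaves of $C^\infty$-modules on an orbifold are acyclic. So the sections of a de Rham module compute its derived sections.

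\begin{ddd}
A differential coefficient system on $X$ is a triple $\hat E=(E,M,c)$. Here $E\in\Loc(X)$, $M$ is a de Rham module on $\Lambda X$, and $c:\Phi E\to M$ is a map in $D_{lc}(\Lambda X)$. A morphism consists of a map of coefficient systems, an $\Omega$-linear chain map, and a homotopy making them compatible with $c$. We call $\hat E$ exact if $c$ is an equivalence. With $C:=M(\Lambda X)$ we set
\[ \Diff(X;\hat E):=E(X)\times_{C}C^{\ge0},\qquad \hat E(X):=\pi_0\Diff(X;\hat E) .\]
\end{ddd}

Here $C^{\geq 0}$ is the naive truncation, and complexes are regarded as spectra. Other degrees are obtained from the shifts $\hat E[n]$. Pull-backs and tensor products are formed componentwise, over $\Omega$ in the second component. The functor $\Diff$ is lax symmetric monoidal and natural for pull-back, being a limit of such functors. On a manifold it is the construction of \cite{BN}.

We write $|x|$ for the class underlying $x\in\hat E(X)$. The definition gives exact sequences
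\begin{gather}
\pi_1E(X)\to C^{-1}/dC^{-2}\xrightarrow{a}\hat E(X)\xrightarrow{|\cdot|}\pi_0E(X)\to0,\label{seq1}\\
0\to\pi_0\fib(E(X)\to C)\to\hat E(X)\xrightarrow{\curv}Z^0C .\label{seq2}
\end{gather}
The image of $\curv$ consists of the cycles whose class comes from $\pi_0E(X)$. The elements of its kernel are called \emph{flat}. As usual $\curv a(\alpha)=d\alpha$ and $a(\alpha)\cup x=a(\alpha\wedge\curv x)$.

\medskip
Let $\cA$ be a locally constant sheaf of graded commutative $\R$-algebras on $\Lambda X$. Let $R$ be a commutative algebra in $\Loc(X)$ with an equivalence $\Phi R\simeq\cA$. The sphere with $\cA=\R$ is an example.

\begin{theorem}\label{exist}
Let $E$ be an $R$-module such that the stalks of $V:=H^*(\Phi E)$ are projective over $\cA$. Then there are a de Rham module $M=(\Omega\otimes V,d+\theta)$, with $\theta$ an $\cA$-linear term of positive form degree, and an equivalence of $\cA$-modules $c:\Phi E\simeq M$. The pair $(M,c)$ is unique up to isomorphism.
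\end{theorem}

\begin{lem}\label{strict}
Let $M,M'$ be sheaves of $DG$-modules over $\Omega\otimes\cA$. Assume that $M$ is locally $\Omega\otimes V$, where $V$ is a projective graded $\cA$-module, or any complex if $\cA=\R$. Then every derived $\cA$-module map $M\to M'$ is represented by an $\Omega\otimes\cA$-linear chain map.
\end{lem}
\begin{proof}
On a small ball $U$ the sections of $\iHom_{\Omega\otimes\cA}(M,M')$ are $\Hom_\cA(V,M'(U))$. So this complex of sheaves represents the derived internal Hom over $\cA$. It consists of $C^\infty$-modules, so its global sections compute the derived Hom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Represent $\Phi E$ by a sheaf $N$ of $DG$-modules over $\cA$. We construct $D=d+\theta$ and an $\Omega\otimes\cA$-linear map $\varphi:\Omega\otimes V\to\Omega\otimes N$ by induction on the form degree. The functor $\Hom_\cA(V,-)$ is exact on $C^\infty\otimes\cA$-modules, by projectivity and partitions of unity. Hence the inclusion $V\to C^\infty\otimes V$ lifts to a map $\varphi_0$ into the $d_N$-cycles of $C^\infty\otimes N$. We start with $\varphi=\varphi_0$ and $\theta=0$.

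Suppose that $e:=d\varphi-\varphi D$ has form degree at least $p\ge1$. We have
\[ de+eD=-\varphi D^2 .\]
If $D^2$ had a non-zero leading term of form degree at most $p$, then its image under $\varphi_0$ would be a $d_N$-boundary. This is impossible. So the component $e_p$ of form degree $p$ satisfies $d_Ne_p=0$, and we can write $e_p=\varphi_0\theta_p-d_N\varphi_p$. After adding $\theta_p$ to $D$ and $\varphi_p$ to $\varphi$, the error has form degree at least $p+1$. After finitely many steps $e=0$ and $D^2=0$. The map $\varphi$ is a quasi-isomorphism because it is one on the associated graded.

It follows that $C^\infty\otimes H^*(M)\to M/\Omega^{\ge1}M$ is an isomorphism. A quasi-isomorphism between two modules with this property is invertible modulo $\Omega^{\geq1}$, hence invertible. Lemma \ref{strict} on a ball now shows that $M$ is locally $(\Omega\otimes V,d)$. Applied globally, it shows uniqueness.
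\end{proof}

\begin{exa}
The stalk of $\Phi KU_X$ at $(x,H)$ is $(\R\otimes\Q(\zeta_n))[b^{\pm1}]$ if $H$ is cyclic of order $n$, and zero otherwise. Here $b$ is the Bott element, of degree $-2$. This algebra is \'etale over $\R[b^{\pm1}]$, so $\Phi KU_X$ is equivalent to its cohomology. All graded modules over it are projective. Thus every twist of equivariant $K$-theory has a differential refinement as in the theorem, unique up to isomorphism.
\end{exa}

\section{Integration}\label{s4}

Let $f:X\to Y$ be a proper submersion of orbifolds, and put $\pi:=\Lambda f$. By Lemma \ref{top} there are adjunctions $f^*\dashv f_*\dashv f^!$ on coefficient systems. Since $f_*$ preserves colimits, Proposition \ref{Phi} gives $\Phi f_*\simeq R\pi_*\Phi$.

For a de Rham module $M$ on $\Lambda Y$ we put
\[ M^!:=\pi^*M\otimes\mathrm{or}_\pi[\dim\pi] .\]
Here $\mathrm{or}_\pi$ is the orientation sheaf of the fibres, and $\dim\pi$ is a locally constant function. Integration of forms over the fibres, with the usual orbifold weights, is a chain map $\int:\pi_*M^!\to M$. It satisfies Fubini's theorem, base change and the projection formula strictly. For $N\in D_{lc}(\Lambda X)$ it induces an equivalence
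\begin{equation}\label{PV}
\Map(N,M^!)\simeq\Map(R\pi_*N,M).
\end{equation}
This is Poincar\'e--Verdier duality. It passes from manifolds to orbifolds because invariants and coinvariants of a finite group agree over $\R$.

The complex $\pi_*M$ is not a de Rham module. So we let $\cT(Y)$ be the $\infty$-category of triples $(E,M,c)$ in which $M$ is any complex of sheaves of real vector spaces with locally constant cohomology. Chain maps in $\cT(Y)$ are only $\R$-linear, tensor products are over $\R$, and pull-back is the inverse image. We extend $\Diff$ to $\cT(Y)$ using the sections of $M^{\ge0}$ and the derived sections of $M$.

A differential coefficient system $\hat E=(E,M_E,c)$ on $X$ gives an object $f_*\hat E:=(f_*E,\pi_*M_E,R\pi_*c)$ of $\cT(Y)$, and
\[ \Diff(Y;f_*\hat E)=\Diff(X;\hat E).\]
Let $\hat F=(F,M,c)$ be a differential coefficient system on $Y$. We call a morphism $f_*\hat E\to\hat F$ \emph{smooth} if its chain map is $\int\circ\,\pi_*\kappa$ for an $\Omega$-linear chain map $\kappa:M_E\to M^!$. Testing against forms shows that $\kappa$ is unique. For an oriented family of manifolds, $\kappa$ is multiplication by the generalized $\hat A$-form.

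\begin{theorem}\label{int}
There are a differential coefficient system $f^!\hat F=(f^!F,M^!,c^!)$ on $X$ and a smooth morphism $f_*f^!\hat F\to\hat F$ which induces equivalences
\[ \Map(\hat E,f^!\hat F)\simeq\Map^{\rm smooth}(f_*\hat E,\hat F) \]
for all $\hat E$. The resulting map of spectra
\[ \int_f:\Diff(X;f^!\hat F)\to\Diff(Y;\hat F) \]
has the following properties.
\begin{enumerate}
\item It is natural in $\hat F$. It induces the counit on underlying classes, and is compatible with integration of forms under $\curv$ and $a$.
\item It is functorial for compositions of proper submersions, with all higher coherences.
\item It commutes with base change along representable maps $g:Y'\to Y$, naturally in $g$.
\item For every $\hat F'$ there is a morphism $f^*\hat F'\otimes f^!\hat F\to f^!(\hat F'\otimes\hat F)$ under which $\int_f f^*y\cup x=y\cup\int_fx$.
\item If $f$ is representable, then $f^!\hat F\simeq f^*\hat F\otimes f^!\hat1$. The system $f^!\hat1$ is exact and invertible, and its stalks are the representation spheres $S^{T_xf}$ of the vertical tangent spaces.
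\end{enumerate}
\end{theorem}
\begin{proof}
Define $c^!$ to correspond under \eqref{PV} to the composite
\[ R\pi_*\Phi f^!F\simeq\Phi f_*f^!F\to\Phi F\to M .\]
With this definition the counit and $\int$ form a morphism $f_*f^!\hat F\to\hat F$. We have
\begin{align}
\Map(\hat E,f^!\hat F)&=\Map(E,f^!F)\times_{\Map(\Phi E,M^!)}\Hom_\Omega(M_E,M^!),\notag\\
\Map(f_*\hat E,\hat F)&=\Map(f_*E,F)\times_{\Map(\Phi f_*E,M)}\Hom_\R(\pi_*M_E,M),\label{maps}
\end{align}
where the last factors are sets of chain maps. The first factors agree by adjunction, and the middle ones by \eqref{PV}. On the last factors we get the inclusion of the smooth maps. This proves the universal property and 1.

For 2, consider the $\infty$-category of pairs $(X,\hat E)$ whose morphisms are proper submersions $f$ together with smooth morphisms $f_*\hat E\to\hat F$. By Fubini's theorem smooth morphisms compose. A composite of universal morphisms is universal, as one sees on each factor of \eqref{maps}. So this category is a cartesian fibration over the category of orbifolds and proper submersions, with transport $f^!$. Since $\Diff$ is a covariant functor on it, we get 2.

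The formula \eqref{maps} has the following consequence. Let $u:\hat B\to\hat B'$ be a morphism in $\cT(Y)$ which is an equivalence on the first component. Let $v:\hat B\to\hat F$ be a morphism, and suppose that a factorization of its chain map through that of $u$ is given. Then the space of extensions of this factorization to a factorization of $v$ through $u$ is contractible. The same holds for diagrams.

Let $f',g'$ be the base changes of $f,g$. We apply the observation to
\[ g^{-1}f_*f^!\hat F\to f'_*g'^*f^!\hat F
\qquad\text{and}\qquad
\hat F'\otimes f_*f^!\hat F\to f_*(f^*\hat F'\otimes f^!\hat F).\]
Both are equivalences on the first component, by Lemma \ref{top}. Their sources map to $g^*\hat F$ and $\hat F'\otimes\hat F$, respectively. The chain maps factor by the base change and projection formulas for forms. We obtain smooth morphisms out of the targets. This proves 3 and 4.

If $f$ is representable, then the morphism in 4 is an equivalence on the first component by Lemma \ref{top}, and an isomorphism on the second. Moreover $f^!$ preserves colimits, so it commutes with $-\wedge H\R$. Proposition \ref{Phi} then shows that $c^!$ is an equivalence for $\hat F=\hat1$.
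\end{proof}

For manifolds, statement 5 gives the integration without orientations asked for in \cite{BN}. Naturality in $\hat F$ is the Riemann--Roch theorem for a transformation of cohomology theories.

\section{Pontryagin duality}\label{s5}

Let $I_{\R/\Z}$ be the spectrum representing $A\mapsto\Hom(\pi_0A,\R/\Z)$. The Anderson dual of the sphere is $I_\Z:=\fib(H\R\to I_{\R/\Z})$. On every manifold it gives a differential coefficient system $\hat I=(I_\Z,\Omega,\mathrm{can})$. We have $\hat I[1](*)=\R/\Z$.

Let $X$ be a compact orbifold and $p:X\to *$ the projection. We write $p^!\hat I=\hat\omega=(\omega,\Omega^!,c^!)$. Let $\hat E$ be exact, with $M$ of finite rank in each degree. We define its dual by
\[ \hat E^\vee:=\big(\iHom(E,\omega),\ \iHom_\Omega(M,\Omega^!),\ c^\vee\big)[1] ,\]
where $c^\vee$ is adjoint to $\Phi\iHom(E,\omega)\otimes\Phi E\to\Phi\omega\to\Omega^!$. Evaluation and integration give a pairing
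\[ \hat E(X)\times\hat E^\vee(X)\to\R/\Z .\]
Let $C$ and $C^\vee$ be the two complexes of global forms, and let $\langle\ ,\ \rangle$ be their pairing. A character $\chi:\hat E(X)\to\R/\Z$ is called \emph{smooth} if there is a form $\phi\in (C^\vee)^0$ with $\chi(a(\alpha))=\langle\alpha,\phi\rangle$ modulo $\Z$ for all $\alpha\in C^{-1}$.

\begin{theorem}\label{dual}
The pairing identifies $\hat E^\vee(X)$ with the group of smooth characters of $\hat E(X)$.
\end{theorem}
\begin{proof}
Put $A:=E(X)$. Since $X$ is compact and $\hat E$ is exact, we have $C\simeq A\wedge H\R$. By adjunction and \eqref{PV}, the map $E^\vee(X)\to C^\vee$ is
\[ \map(A,I_\Z[1])\to\map(A,H\R[1]) .\]
We read off two facts from \eqref{seq2}. The flat subgroup of $\hat E^\vee(X)$ is $\Hom(\pi_0A,\R/\Z)$, and up to sign it pairs with $x$ by evaluation on $|x|$. The image of $\curv$ consists of the closed forms which take integer values on $\pi_1A$.

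The character of $y\in\hat E^\vee(X)$ is smooth, with $\phi=\curv y$. If it is trivial, then $y$ is flat, and $y=0$ by the first fact.

Conversely, let $\chi$ be smooth. By \eqref{seq1} its form $\phi$ is closed and integral on $\pi_1A$. So $\phi=\curv y$ for some $y$. The difference of $\chi$ and the character of $y$ factors through $\pi_0A$. It is therefore the character of a flat class.
\end{proof}

For $K$-theory the dual theory is again twisted $K$-theory.

\begin{prop}
Let $R$ be $KU$ or $KO$. If $E$ is an $R$-twist, then so is $\iHom(E,\omega)$, and $\hat E^\vee$ is exact.
\end{prop}
\begin{proof}
We have $\iHom(E,\omega)\simeq E^{-1}\otimes_{R_X}\iHom(R_X,\omega)$, so we can take $E=R_X$. By Lemma \ref{stalk} the stalk of $\iHom(R_X,\omega)$ at $x$ is $S^{T_xX}\wedge IR_G$, where $(IR_G)^H=\map(R_G^H,I_\Z)$. Exactness follows because the equivariant homotopy groups of $R_G$ are finitely generated.

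For $KU$ the even homotopy groups of $(IKU_G)^H$ are $\Hom(R(H),\Z)$, and the odd ones vanish. By the orthogonality relations, $\Hom(R(H),\Z)$ is freely generated over the representation ring by the functional $U\mapsto\dim U^H$. These generators are compatible under restriction, by Frobenius reciprocity. Hence $IKU_G\simeq KU_G$.

For $KO$ we use Wood's theorem $KU_G\simeq KO_G\otimes_{KO}KU$, see \cite{MNN}, and $\iHom_{KO}(KU,KO)\simeq KU[-2]$. They give $IKO_G\otimes_{KO}KU\simeq IKU_G[2]$. Invertibility descends along the faithful Galois extension $KO\to KU$ of \cite{R}.
\end{proof}

\part{Self-dual fields}

\section{Existence of quadratic refinements}\label{s6}

For a spectrum $A$ put $T(A):=(A\otimes A)^{tC_2}$. This functor is exact and vanishes on rational spectra. It receives the Tate diagonal $A\to T(A)$, see \cite[Section III.1]{NS}. The spectrum $P(A):=A\times_{T(A)}(A\otimes A)^{hC_2}$ fits into a fibre sequence
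\[ (A\otimes A)_{hC_2}\to P(A)\to A .\]
There is a natural map $\Omega^\infty A\to\Omega^\infty P(A)$, given by $x\mapsto(x,x\otimes x)$.

Let $f:X\to S$ be a proper submersion from an orbifold to a manifold. Let $\hat E$ be exact, and let $\hat E\otimes\hat E\to f^!\hat I[n]$ be a \emph{symmetric pairing}, that is, a homotopy fixed point for the exchange of the factors. On manifolds $S'$ over $S$ we consider the presheaves of spectra
\[ \hat A(S'):=\Diff(X\times_SS';\hat E),\qquad A(S'):=E(X\times_SS'),\qquad \hat J(S'):=\Diff(S';\hat I[n]).\]
By Theorem \ref{int} we get a map $\beta:(\hat A\otimes\hat A)_{hC_2}\to\hat J$.

\begin{ddd}
A quadratic refinement of $\beta$ is an extension of $\beta$ to $P(\hat A)$.
\end{ddd}

A quadratic refinement gives a map $q:\Omega^\infty\hat A\to\Omega^\infty\hat J$. It commutes with base change and satisfies $q(x+y)=q(x)+q(y)+\beta(x,y)$. For $n=0,1,2$ its values are integers, smooth functions to $\R/\Z$, and $\Z/2$-graded line bundles with connection, respectively.

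By Lemma \ref{top}, $A$ is the locally constant sheaf associated to $f_*E$. Hence the topological part of $\beta$ defines a class
\[ v:=\big[A\to T(A)\to(A\otimes A)_{hC_2}[1]\to I_\Z[n+1]\big]\ \in\ \pi_0\Map_{\Loc(S)}(f_*E,I_\Z[n+1]).\]

\begin{theorem}\label{quad}
The pairing $\beta$ has a quadratic refinement if and only if $v=0$.
\end{theorem}
\begin{proof}
Quadratic refinements are the null-homotopies of the analogous composite $\hat v:\hat A\to\hat J[1]$. It covers $v$.

The functor $F\mapsto\mathrm{colim}_{k}F(-\times\Delta^k)$ annihilates the ring $C^\infty$, and hence all presheaves of modules over it. So it inverts $\hat A\to A$ and $\hat J\to I_\Z[n]$, and it sends $\hat v$ to $v$. Thus $\hat v=0$ implies $v=0$.

For the converse we use the fibre sequence
\begin{equation}\label{Jseq}
\hat J\to\Omega^{\ge n}[n]\to I_{\R/\Z}[n]\to\hat J[1] .
\end{equation}
Let $K$ be the presheaf of truncated de Rham complexes in the definition of $\hat A$. The curvature of $\beta$ factors through $(K\otimes K)_{hC_2}$, and $T(K)=0$. So the map $T(\hat A)\to\hat J[1]$ lifts to $I_{\R/\Z}[n]$. The fibre of $\hat A\to A$ is rational, so $T(\hat A)\simeq T(A)$. Therefore $\hat v$ factors as
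\[ \hat A\to A\xrightarrow{w}I_{\R/\Z}[n]\to\hat J[1], \]
and $v$ is the image of $w$ under $I_{\R/\Z}[n]\to I_\Z[n+1]$.

If $v=0$, then $w$ lifts to a map $\ell:A\to H\R[n]$. By \eqref{PV} and Lemma \ref{strict}, $\ell$ is represented by $\int\circ\,\kappa$ for an $\Omega$-linear chain map $\kappa:M\to\Omega^![n]$. A chain map preserves naive truncations. So $\hat A\to A\to H\R[n]$ lifts to $\Omega^{\ge n}[n]$. Hence $\hat v$ factors through two consecutive maps of \eqref{Jseq}, and $\hat v=0$.
\end{proof}

\begin{kor}
Assume that $S$ is compact, and that $E$ is a $KO$-module whose stalks have finitely generated equivariant homotopy groups. If the topological pairing factors symmetrically through $E\otimes_{KO}E$, then a quadratic refinement exists.
\end{kor}
\begin{proof}
The class $v$ factors through $(A\otimes_{KO}A)^{tC_2}$. This is a module over the Tate spectrum $KO^{tC_2}$ of the trivial action. The latter is rational, because $\pi_0KU^{tC_2}=\Q_2$, $KU\simeq KO\wedge C\eta$, and $\eta$ is nilpotent. So $v$ lies in the image of a $\Q$-vector space in a finitely generated group. Such an image is zero.
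\end{proof}

This applies to the $KO$-linear pairings of twisted $KO$-, $K$- and $KR$-theory of orbifolds.

\section{The quadratic function of twisted $K$-theory}\label{s7}

From now on we work on manifolds. Let $\tau$ be a gerbe with connection, with curvature $H$ and class $h\in H^3(-;\Z)$. By \cite{BN} it naturally determines an exact differential twist $\hat E$ of $KU$. Its de Rham module is $\Omega[b^{\pm1}]$ with the differential $D=d+bH$. Complex conjugation acts on forms by $\bar b=-b$.

\begin{lem}
There is a natural morphism $\hat E\otimes\hat E\to\widehat{KU}$ with chain map $\alpha\otimes\alpha'\mapsto\alpha\wedge\bar\alpha'$. It intertwines the exchange of the factors with conjugation, and it trivializes $E\otimes_{KU}\bar E$.
\end{lem}
\begin{proof}
The map $H\Z[3]\to\mathrm{pic}(KU)$ which defines $E$ comes from the groupoid of complex lines. It is equivariant for conjugation, which acts on $\Z$ by the sign. So $E\otimes_{KU}\bar E$ with its semilinear involution is classified by a pointed map $K(\Z,3)\to\Omega^\infty(H\Z[3])^{hC_2}$. The target has no homotopy above degree $2$, so this map is canonically null.

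Over $\R$ we now have two equivariant trivializations, this one and the wedge product. Their ratio is a natural unit of $H\R[b^{\pm2}]$. By homotopy invariance it is classified by an element of $H^0(K(\Z,3);\R[b^{\pm2}])=\R$. This element is $1$, as one sees on the trivial gerbe. So there is a natural homotopy between the trivializations.
\end{proof}

We fix such a morphism; everything below holds for any choice. Since $KU^{hC_2}\simeq KO$, the map $x\mapsto x\otimes x$ gives a natural map $N:\hat K^\tau(-)\to\widehat{KO}{}^0(-)$. It satisfies $\curv N(x)=\curv x\wedge\overline{\curv x}$.

Let $Y$ be a closed Riemannian spin $11$-manifold. Integration in differential $KO$-theory \cite{HS,B,Y} takes $\widehat{KO}{}^0(Y)$ to $\widehat{KO}{}^{-11}(*)$. We identify this group with $\R/\Z$ using the generator $-2b^6$ of $\pi_{12}KO$, and we define
\[ q(x):=\int_YN(x) .\]
Let $\beta(x,y)=q(x+y)-q(x)-q(y)$. Write $\hat A=\sum_i\hat A_{4i}b^{2i}$ for the $\hat A$-form, and $(\ )_6$ for the coefficient of $b^6$. If $Y=\partial W$ and all data extend to $W$, then the bordism formula for differential integration \cite{B,Y} states that
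\begin{equation}\label{bord}
q(x|_Y)=-\tfrac12\int_W(\hat A\wedge\curv x\wedge\overline{\curv x})_6 .
\end{equation}
Applied to a cylinder, it gives
\begin{equation}\label{qa}
q(x+a(\alpha))=q(x)+\langle\alpha,\curv x\rangle+\tfrac12\langle\alpha,D\alpha\rangle,\qquad
\langle\alpha,\phi\rangle:=-\int_Y(\hat A\wedge\alpha\wedge\bar\phi)_6 .
\end{equation}
In particular $q$ depends only on $|x|$ if $x$ is flat.

The $KO$-integration, followed by the map $KO\to I_\Z[12]$ given by our generator, is a smooth morphism. By Theorem \ref{int}, $\beta$ therefore comes from a morphism $\hat E\otimes\hat E\to\hat\omega[1]$. The stalks of $\omega[1]$ are $I_\Z[12]$. On stalks the pairing is perfect, because realification $\pi_{12}KU\to\pi_{12}KO$ is an isomorphism. Hence $\hat E\simeq\hat E^\vee$.

\medskip
We will compare $q$ with its analogue on ordinary differential cohomology $\hat H^6(Y)$. For a $6$-connective spectrum $B$ the map $\Sigma^\infty\Omega^\infty B\to B$ is $12$-connected. Therefore
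\[ \Omega^{Spin}_{11}(K(\Z^r,6))=\Omega_{11}^{Spin}\oplus H_5(BSpin;\Z^r)=0 .\]
The intersection form of a closed spin $12$-manifold is even. So we can define
\[ q_0(u):=\tfrac12\int_W(\curv\tilde u)^2\in\R/\Z \]
using any extension $\tilde u$ of $u\in\hat H^6(Y)$ to a spin manifold $W$ with boundary $Y$. The polarization of $q_0$ is the usual pairing $\beta_0(u,u')=\int_Yu\cup u'$, and the analogue of \eqref{qa} holds.

Let $\hat E_m$ be the fibrewise $2m$-connective cover of $E$, with the de Rham module $b^m\Omega[b]$. The quotient $\hat E_3/\hat E_4$ represents $\hat H^6$. We get maps
\[ \hat K^\tau(Y)\xleftarrow{\ j\ }\hat E_3(Y)\xrightarrow{\ c\ }\hat H^6(Y).\]
Finally let $\mu\in\hat H^6(Y)$ be the flat class $\frac12Sq^2h\in H^5(Y;\R/\Z)$.

\begin{lem}\label{compare}
There is a universal constant $\epsilon\in\{0,1\}$ such that
\[ q(jz)=q_0(cz)+\epsilon\,\beta_0(\mu,cz)\qquad\text{for all }z\in\hat E_3(Y).\]
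\end{lem}
\begin{proof}
Let $\mathfrak B\to K(\Z,3)$ be the universal bundle with fibre $\Omega^\infty E_3$. If $(Y,\tau,|z|)$ bounds over $\mathfrak B$, then the differential data extend as well. In this case \eqref{bord} gives $q(jz)=q_0(cz)$, because only the term $b^3$ of the curvature contributes. So $q(jz)-q_0(cz)$ is a character of $\Omega_{11}^{Spin}(\mathfrak B)$. It vanishes for $z=0$.

Let $L_m$ be the homotopy colimit of the universal $E_m$ over $K(\Z,3)$. By the connectivity statement above,
\[ \Omega^{Spin}_{11}(\mathfrak B,K(\Z,3))\cong\pi_{11}(MSpin\wedge L_3).\]
Write $H_i:=H_i(BSpin\times K(\Z,3);\Z)$. The Thom isomorphism gives $\pi_k(MSpin\wedge L_m/L_{m+1})=H_{k-2m}$. We have $H_1=0$, $H_3=\Z$ and $H_5=\Z/2$, and the last group is detected by $Sq^2h$.

It follows that $\pi_{11}(MSpin\wedge L_4)$ is the kernel of a boundary map $H_3\to H_0$. Over $\R$ this map is the cap product with $\pm h$, since $D=d+bH$. So the kernel is zero, and $\pi_{11}(MSpin\wedge L_3)$ embeds in $H_5$. Our character is therefore a multiple of $\frac12\int_YSq^2h\cup|cz|=\beta_0(\mu,cz)$.
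\end{proof}

The next lemma makes it unnecessary to determine $\epsilon$.

\begin{lem}\label{mu}
We have $q_0(\mu)=0$.
\end{lem}
\begin{proof}
We use the systems $E_m$ of the \emph{trivial} gerbe on $Y$, and regard $h$ as an element of $\pi_1(E_2/E_3)(Y)=H^3(Y;\Z)$. Its boundary $\partial h\in\pi_0E_3(Y)$ is torsion, because $E_2$ splits rationally. Let $z$ be a flat lift of $\partial h$.

The class $jz$ is flat and $|jz|=0$, so $q(jz)=0$ by \eqref{qa}. Lemma \ref{compare} for the trivial gerbe gives $q_0(cz)=0$. The first $k$-invariant of $ku$ is the integral Bockstein of $Sq^2$, so $|cz|=|\mu|$. Both classes are flat, and hence $q_0(\mu)=q_0(cz)$.
\end{proof}

\section{The Gauss sum of twisted $K$-theory}\label{s8}

We keep $Y$ and $\tau$, and put $C:=\Omega(Y)[b^{\pm1}]$. Consider the subcomplex
\[ \cH:=\{\alpha\in C\mid d^*\alpha=0,\ d^*D\alpha=0\}.\]
Put $k:=d^*\Delta^{-1}$. The Hodge decomposition shows that $\alpha\in\cH$ if and only if $\alpha+k(bH\wedge\alpha)$ is harmonic. The operator $\alpha\mapsto k(bH\wedge\alpha)$ is nilpotent and raises the power of $b$. So, for the filtration $\cH_m:=\cH\cap b^m\Omega(Y)[b]$, the quotient $\cH_m/\cH_{m+1}$ is $b^m$ times the space of harmonic forms.

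It follows that $\cH$ is finite-dimensional in each degree, and that the inclusions of $\cH$ and $\cH_m$ in the corresponding de Rham complexes are quasi-isomorphisms. The pairing $\langle\ ,\ \rangle$ is perfect on $\cH\times\cH$ and on $\cH_3\times\cH/\cH_4$. Indeed, it is triangular, with the Poincar\'e pairings of harmonic forms on the diagonal.

\begin{ddd}
We let $\rho(Y,H)$ be the signature of the quadratic form $\alpha\mapsto\langle\alpha,D\alpha\rangle$ on $\cH^{-1}$.
\end{ddd}

\begin{theorem}\label{gauss}
For every gerbe $\tau$ on $Y$ and every compact spin manifold $W$ with $\partial W=Y$ we have
\[ \Arf(q)+\tfrac18\rho(Y,H)\equiv\tfrac18\sign(W)\pmod\Z .\]
\end{theorem}

The proof occupies the rest of this section. The torsion subgroups of $K^\tau(Y)$ and $H^6(Y;\Z)$ are not directly comparable. We will instead compare two Lie groups of which they are subquotients.

We use the following results of Weil \cite{We}. Let $G$ be a locally compact abelian group, and let $q:G\to\R/\Z$ be a continuous quadratic function whose polarization identifies $G$ with its Pontryagin dual. Then there is an index $\gamma(G,q)\in\R/\Z$ with these properties.
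\begin{enumerate}
\item It is additive, and $\gamma(G,-q)=-\gamma(G,q)$.
\item It equals $\Arf(q)$ if $G$ is finite. It is one eighth of the signature for a quadratic form on a real vector space.
\item It vanishes if there is a \emph{Lagrangian}, that is, a subgroup $\Gamma$ with $q|_\Gamma=0$ and $\Gamma^\perp=\Gamma$ \cite[Th\'eor\`eme 5]{We}.
\end{enumerate}
If $q$ vanishes on a closed subgroup $L$, then $L^\perp$ embeds as a Lagrangian in $(G,q)\times(L^\perp/L,-q)$. So $\gamma(G,q)=\gamma(L^\perp/L,q)$.

Let $\cG\subset\hat K^\tau(Y)$ and $\cG_3\subset\hat E_3(Y)$ be the subgroups of classes with curvature in $\cH$. Let $\cQ\subset\hat H^6(Y)$ be the subgroup of classes with harmonic curvature. The sequences \eqref{seq1} and \eqref{seq2} hold for these groups, with the finite-dimensional complexes in place of $C$. Thus $\cG$ is a Lie group with Lie algebra $\cH^{-1}$ and group of components $K^\tau(Y)$. The proof of Theorem \ref{dual}, with $\cH$ in place of $C$ and $C^\vee$, shows that $\beta$ identifies $\cG$ with its Pontryagin dual. The same holds for $\cQ$ and $\beta_0$. We put
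\[ q':=q_0+\epsilon\,\beta_0(\mu,-) .\]

\begin{lem}\label{l1}
We have $\gamma(\cG,q)=\Arf(q)+\frac18\rho(Y,H)$ and $\gamma(\cQ,q')=\Arf(q_0)$.
\end{lem}
\begin{proof}
By \eqref{qa}, $q$ vanishes on the torus $L:=a(Z^{-1}\cH)$. The group $L^\perp$ consists of the classes with exact curvature. So $L^\perp/L$ is the orthogonal sum of the vector space $\cH^{-1}/Z^{-1}\cH$, with the form $\frac12\langle\alpha,D\alpha\rangle$, and the group of flat classes modulo $L$. The latter is the torsion subgroup of $K^\tau(Y)$. This gives the first formula.

The same argument gives $\gamma(\cQ,q')=\Arf(q')$. By Lemma \ref{mu} we have $q'(u)=q_0(u+\epsilon\mu)$, so $\Arf(q')=\Arf(q_0)$.
\end{proof}

\begin{lem}\label{l2}
The image $\Gamma$ of $(j,c):\cG_3\to\cG\times\cQ$ is a Lagrangian for $q-q'$.
\end{lem}
\begin{proof}
By Lemma \ref{compare}, $q-q'$ vanishes on $\Gamma$. It remains to show that $\Gamma^\perp\subseteq\Gamma$.

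The stalks of $\omega[1]$ have no homotopy above degree $12$, while $E_3\otimes E_4$ is $14$-connective. The corresponding forms also pair to zero, because their product is divisible by $b^7$. So the pairing of $\hat E$ induces a pairing
\[ \hat E_3\otimes\hat E/\hat E_4\to\hat\omega[1] .\]
A comparison of homotopy groups and of forms shows that it identifies $\hat E/\hat E_4$ with $\hat E_3^\vee$. Its restriction to $\hat E_3\otimes\hat E_3/\hat E_4$ has a $12$-connective source, so it is determined by its chain map. That chain map is the wedge product of the leading terms. Hence the restriction induces $(z,u)\mapsto\beta_0(cz,u)$.

The short exact sequence $\hat E_3\to\hat E\oplus\hat E_3/\hat E_4\to\hat E/\hat E_4$ gives an exact sequence
\[ \hat E_3(Y)\xrightarrow{(j,c)}\hat K^\tau(Y)\times\hat H^6(Y)\xrightarrow{\ \delta\ }(\hat E/\hat E_4)(Y),\]
where $\delta$ is the difference of the two natural maps. Let $(x,u)\in\Gamma^\perp$ and $y:=\delta(x,u)$. By the previous paragraph, $y$ pairs to zero with all of $\cG_3$. Its curvature lies in $\cH/\cH_4$. Pairing with $a(\cH_3^{-1})$ shows that $\curv y=0$.

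As in Theorem \ref{dual}, the flat class $y$ is a character of $\pi_0E_3(Y)$. Since $\cG_3$ surjects onto this group, $y=0$. So $(x,u)=(jz,cz)$ for some $z$. We have $\curv z=\curv x\in\cH$, and hence $z\in\cG_3$.
\end{proof}

The last lemma is a form of the theorem of Brumfiel and Morgan \cite{BM}. We include a proof in our conventions.

\begin{lem}\label{l3}
We have $\Arf(q_0)\equiv\frac18\sign(W)$.
\end{lem}
\begin{proof}
Let $T_0$ be the torsion subgroup of $H^6(Y;\Z)$. Let $U$ be the image of $H^6(W,Y;\R)$ in $H^6(W;\R)$, with the form $\frac12x^2$. Consider
\[ \Gamma_0:=\{(z|_Y,z_\R)\mid z\in H^6(W;\Z),\ z|_Y\in T_0\}\subset T_0\times U .\]
Each such $z$ has a differential lift which is flat near $Y$. So $q_0-\frac12x^2$ vanishes on $\Gamma_0$. It suffices to show that $\Gamma_0^\perp\subseteq\Gamma_0$.

Represent an element of $\Gamma_0^\perp$ by a flat differential character $u$ on $Y$ and a closed form $F$ on $W$ which vanishes near $Y$. The formula $\sigma\mapsto\int_\sigma F-u(\partial\sigma)$ defines a character of $H_6(W,Y;\Z)\cong H^6(W;\Z)$. By assumption it vanishes on the classes $z$ with $z|_Y\in T_0$. So it is pulled back from a character of $H^6(Y;\Z)/T_0$.

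Such a character is given by a flat class with trivial underlying class. Adding this class to $u$, we can arrange that $\int_\sigma F=u(\partial\sigma)$ for all relative cycles $\sigma$. Then $u$ extends to a differential character on $W$ with curvature $F$. Its underlying class shows that the given element lies in $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Lemma \ref{l2} gives $\gamma(\cG,q)=\gamma(\cQ,q')$. Now apply Lemmas \ref{l1} and \ref{l3}.
\end{proof}

\section{The type IIB anomaly}\label{s9}

Put $D_t:=d+tbH$. Let $\langle\ ,\ \rangle_0$ be the pairing of \eqref{qa} without the factor $\hat A$. Write $\langle\alpha,\phi\rangle_0=(\alpha,J\phi)_{L^2}$, so that $J:C^0\to C^{-1}$ is the Hodge star up to signs. On the space $C^{-1}$ of odd forms we consider
\[ T_t:=JD_t,\qquad T_t':=D_t\,b\,J^{-1}.\]
By Stokes' theorem both operators are formally self-adjoint, and $T_tT'_t=0=T'_tT_t$. The operators $T_t\pm T'_t$ are elliptic, since their square is the Laplacian $\Delta_t$ of $D_t$. So the eta invariant of the non-zero spectrum of $T_t$ is defined:
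\[ \eta_t:=\tfrac12\big(\eta(T_t+T_t')+\eta(T_t-T'_t)\big).\]
It is the regularized signature of the action $\langle\alpha,D_t\alpha\rangle_0$.

The operator $T_0$ maps $\Omega^p$ to $\Omega^{10-p}$, so only $5$-forms contribute to $\eta_0$. Thus $\eta_0$ is the invariant in the signature theorem of Atiyah, Patodi and Singer \cite{APS}:
\begin{equation}\label{aps}
\sign(W)=\int_WL-\eta_0 .
\end{equation}
The following computation of a jump of the eta invariant is in the spirit of \cite{FL}.

\begin{lem}\label{jump}
We have $\lim_{t\to0^+}\eta_t=\eta_0+\rho(Y,H)$.
\end{lem}
\begin{proof}
Fix a positive number below the first non-zero eigenvalue of $\Delta_0$. For small $t$ let $\Pi_t$ be the projection onto the eigenspaces of $\Delta_t$ below this number. The eigenvalues above it contribute continuously to the eta invariants. So $\eta_t-\eta_0$ differs by a term tending to zero from the signature of $\langle\alpha,D_t\alpha\rangle_0$ on $\Pi_tC^{-1}$.

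Let $\cH(t)$ be the complex $\cH$ for $D_t$. As $t\to0$, both $\cH(t)$ and the image of $\Pi_t$ converge to the space of harmonic forms. So for small $t$ the map $\Pi_t$ identifies them. Moreover, for all $s\in[0,1]$ the chain map $\varphi_s:=(1-s)+s\Pi_t$ pulls $\langle\ ,\ \rangle_0$ back to a perfect pairing on $\cH(t)$. The radical of $\langle\varphi_s\alpha,\varphi_sD_t\alpha\rangle_0$ is then $\ker D_t$. Its signature is therefore independent of $s$.

The substitution $b\mapsto tb$ identifies $\cH$ with $\cH(t)$ and multiplies $\langle\ ,\ \rangle_0$ by $t^6$. Finally, the forms $1+s(\hat A-1)$ connect $\langle\ ,\ \rangle_0$ with $\langle\ ,\ \rangle$ through perfect pairings on $\cH$. Neither step changes the signature, so it equals $\rho(Y,H)$.
\end{proof}

Let $\xi$ be the reduced eta invariant of the Dirac operator of $Y$ twisted by $T_{\mathbb C}Y-3$. It is the contribution of the gravitini and dilatini.

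\begin{kor}\label{IIB}
For every closed Riemannian spin $11$-manifold and every gerbe with connection on it,
\[ \lim_{t\to0^+}\Big(\Arf(q)+\tfrac18\eta_t-\xi\Big)=0\quad\text{in }\R/\Z .\]
For each $t>0$ the bracket is the integral of a universal density which depends locally on the metric and on $H$.
\end{kor}
\begin{proof}
Since $\Omega_{11}^{Spin}=0$, we can choose a spin manifold $W$ with boundary $Y$. By Theorem \ref{gauss}, Lemma \ref{jump} and \eqref{aps},
\[ \lim_{t\to0^+}\big(\Arf(q)+\tfrac18\eta_t\big)\equiv\tfrac18\big(\sign(W)+\eta_0\big)=\tfrac18\int_WL .\]
In degree $12$ one has the identity of characteristic forms $L=8\hat A\,\mathrm{ch}(T_{\mathbb C}W-4)$, due to Alvarez-Gaum\'e and Witten \cite{AGW}. By the index theorem of \cite{APS}, the integral of $\hat A\,\mathrm{ch}(T_{\mathbb C}W-4)$ over $W$ is $\xi$ modulo $\Z$. This proves the first statement.

The complexes $(C,D_t)$ for $t>0$ are isomorphic, so $\dim\ker\Delta_t$ is constant there. By the variation formula of \cite{APS}, $d\eta_t/dt$ is then the integral of a local density, which is continuous up to $t=0$. Integration in $t$ gives the second statement.
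\end{proof}

\appendix
\part{Appendix}

\section{Two facts about genuine coefficient systems}

\begin{lem}\label{top}
Let $f:X\to Y$ be a proper submersion of orbifolds, and let $f_*$ be the right adjoint of $f^*$.
\begin{enumerate}
\item The functor $f_*$ preserves colimits, so it has a right adjoint $f^!$.
\item The natural map $F\otimes f_*E\to f_*(f^*F\otimes E)$ is an equivalence.
\item Both $f_*$ and $f^!$ commute with base change along representable maps.
\item If $f$ is representable, then $f^*F\otimes f^!1\simeq f^!F$, and $f^!1$ has stalks $S^{T_xf}$.
\end{enumerate}
\end{lem}
\begin{proof}
First let $Y=BG$. A finite good cover of $X$ expresses $E(X)$ as a finite limit of fixed point spectra of stalks. So the unit of $\Loc(X)$ is compact, and so are all dualizable objects. The category $\Sp^G$ is generated by the dualizable objects $G/H_+$. This implies 1 and 2. If $f$ is representable, then $X=[N/G]$ for a closed $G$-manifold $N$. Costenoble--Waner duality \cite[Theorem 18.6.1]{MS}, \cite{Cn} states that $f_*E\simeq f_\sharp(E\otimes S^{-TN})$, where $f_\sharp$ is left adjoint to $f^*$. This implies 4.

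Next let $g:BH\to BG$ come from a subgroup. Its base change $g':X'\to X$ is a finite covering. The left adjoint $g'_\sharp$ is given on stalks by induction, and the double coset formula gives $g'_\sharp f'^*\simeq f^*g_\sharp$. Passing to right adjoints we get base change for $f_*$. Base change for $f^!$ is adjoint to the statement that $g_\sharp f'_*\to f_*g'_\sharp$ is an equivalence. On an object $g'^*E$ this is 2 with $F=G/H_+$. Every object $E'$ is a retract of $g'^*g'_\sharp E'$, so the statement holds in general.

Now let $Y$ be arbitrary. By lifting the linear contraction of a chart $[V/G]$ horizontally, we see that over this chart $f$ is homotopy equivalent to its restriction to $BG$. A representable map between charts is homotopy equivalent to one of the form $BH\to BG$ just considered. So the lemma holds for charts and representable maps between them.

Write $\Loc(Y)$ and $\Loc(X)$ as limits over the nerve of a good cover of $Y$. Base change holds for all transition maps. By \cite[Corollary 4.7.4.18]{HA}, applied twice, $f_*$ and $f^!$ exist and are computed chart by chart. All assertions are therefore local, and they follow.
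\end{proof}

\begin{lem}\label{stalk}
Let $X$ be compact, let $p:X\to *$ be the projection, and let $J$ be a spectrum. Let $J_G$ be the $G$-spectrum with $\map(E,J_G)=\map(E^G,J)$. Then the stalk of $p^!J$ at a point $x$ with isotropy group $G$ is $S^{T_xX}\wedge J_G$.
\end{lem}
\begin{proof}
For open $U\subseteq X$ let $E_c(U)$ be the spectrum of sections of $E$ with compact support. This is a cosheaf on the underlying space of $X$, by \cite[Theorem 5.5.5.1]{HA}. For a chart $U=[V/G]$ it is $(S^{-V}\wedge E_0)^G$. So $\map(E_c(U),J)\simeq\map(E|_U,\omega_U)$, where $\omega_U$ has stalk $S^V\wedge J_G$.

For an inclusion of charts $U'\subseteq U$ with groups $H\subseteq G$, extension by zero is induced by the Pontryagin--Thom collapse $S^V\to G_+\wedge_HS^V$. It is thus the transfer. By the Wirthm\"uller isomorphism, the induced map $\omega_U|_{U'}\to\omega_{U'}$ is an equivalence.

Hence the $\omega_U$ glue over a good cover to a coefficient system $\omega_X$, and
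\[ \map(E,\omega_X)\simeq\lim_U\map(E_c(U),J)\simeq\map(E(X),J).\]
So $\omega_X\simeq p^!J$.
\end{proof}

\end{document}
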